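\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\la}{\lambda}
\newcommand{\vphi}{\varphi}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\rank}{\operatorname{rank}}
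\newcommand{\ran}{\operatorname{ran}}

\begin{document}
\title{Finite Spectrum Assignment with Incommensurate Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the finite spectrum assignment problem of Manitius and Olbrot for linear retarded systems with any number of inputs and with arbitrary delays in state and input. For finitely many delays we determine all characteristic functions that can be produced by a feedback with finite memory. In particular, every real monic polynomial whose degree is the state dimension can be assigned if and only if the system is spectrally controllable. This was known for commensurate delays. In the second part the delays are given by arbitrary compactly supported measures. Spectral controllability is then too weak, and we characterize the assignable polynomials by a single inequality. Both results rest on a version of Heymann's lemma: almost every constant real feedback reduces the problem to one input. We also treat output feedback.
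\end{abstract}

\maketitle

\section{Introduction}
Let $\mathsf A$ and $\mathsf B$ be real matrix-valued measures with compact support in $[0,\infty)$, and consider the retarded system
\begin{equation}\label{e:system}
\dot x(t)=\int \mathsf A(d\theta)\,x(t-\theta)+\int \mathsf B(d\theta)\,u(t-\theta)
\end{equation}
with state $x(t)\in\R^n$ and input $u(t)\in\R^m$. Write $A(s)$ and $B(s)$ for the Laplace transforms of the two measures. The spectrum of \eqref{e:system} is the zero set of $\det(sI-A(s))$, and it is usually infinite. The \emph{finite spectrum assignment problem} asks for a feedback after which the spectrum consists of $n$ prescribed points.

There is an obvious obstruction. No feedback removes a point at which the condition
\begin{equation}\label{e:hautus}
\rank\,[\,sI-A(s),\,-B(s)\,]=n
\end{equation}
fails. The system is called \emph{spectrally controllable} if \eqref{e:hautus} holds for all $s\in\C$. The question is whether there is any further obstruction.

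\subsection{Motivation and idea of finite spectrum assignment}
Without delays, a controllable system can be given any characteristic polynomial by a constant feedback \cite{wo}. With delays, a feedback has to move infinitely many eigenvalues at once, and in general it needs memory to do so. Manitius and Olbrot \cite{mo} proposed control laws of the form
\begin{equation}\label{e:feedback}
u(t)=\int_{[0,T]} \mathsf K(d\theta)\,x(t-\theta)+\int_0^T \mathsf L(\theta)\,u(t-\theta)\,d\theta .
\end{equation}
In this paper $T$ is finite, $\mathsf K$ is a real matrix-valued measure, and $\mathsf L$ is a real matrix function of bounded variation. Thus \eqref{e:feedback} is a Volterra equation of the second kind for $u$. The spectrum of the closed loop is the zero set of its \emph{characteristic function}
\begin{equation}\label{e:chi}
\chi(s)=\det\begin{pmatrix}sI-A(s)&-B(s)\\-K(s)&I-L(s)\end{pmatrix},
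\end{equation}
where $K$ and $L$ are the transforms of $\mathsf K$ and $\mathsf L$. We call an entire function \emph{assignable} if it equals $\chi$ for some feedback \eqref{e:feedback}.

For $n=m=1$ the equation $\chi=\vphi$ reads $(1-L)(s-A)-KB=\vphi$. It prescribes the value $K(\la)=-\vphi(\la)/B(\la)$ at every point $\la$ of the spectrum. So we face an interpolation problem on the spectrum in a space of entire functions of restricted growth. What matters is how fast \eqref{e:hautus} degenerates along the spectrum. With several inputs there is a second difficulty, because \eqref{e:chi} is no longer affine in $K$ and $L$.

\subsection{Earlier work and our contribution}
Finitely many eigenvalues can be moved under the rank condition alone, for general delays; see \cite{o}. The finite spectrum problem was posed in \cite{mo}, where it was solved for input delays and for some systems with state delays. For \emph{commensurate} delays, that is, integer multiples of one number, spectral controllability was shown to be sufficient by Watanabe, Ito, and Kaneko \cite{wik} for one input and by Watanabe \cite{w} for several. An algebraic theory of this case was developed in \cite{kkt,bl,gl,lo}. It works in a ring of point delays and elementary distributed delays which is a B\'ezout domain.

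For incommensurate delays this algebraic structure is lost; see the survey \cite{gvz}. Assignment results for such delays, with restricted classes of controllers or of systems, were obtained by Suyama \cite{s} and by Zaitsev and Kim \cite{zk}. To our knowledge it has remained open whether spectral controllability suffices in general. On the analytic side, the closest work concerns the open-loop question whether spectral controllability implies null controllability; see Colonius \cite{c}, Olbrot and Pandolfi \cite{op}, and the more recent \cite{brs}. A corona problem in a half-plane is used in \cite{bab} to stabilize integral difference equations.

We prove that for finitely many delays, commensurate or not, there is no further obstruction (Corollary \ref{c:fsa}). This is a special case of Theorem \ref{t:main}, which describes all assignable functions and makes no controllability assumption. Example \ref{ex:algebra} shows that the result is false for controllers with elementary kernels, which suffice in the commensurate case.

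For general measures the rank condition does not suffice. In that setting we characterize the assignable polynomials by a growth estimate (Theorem \ref{t:general}). This decides the finite spectrum problem for every system \eqref{e:system}. The passage to one input in both theorems is provided by Theorem \ref{t:heymann}. It extends to delay systems the lemma of Heymann \cite{he}, in the generic form that goes back to Davison and Wang \cite{dw}.

\subsection{Outline}
Section \ref{s:finite} treats finitely many delays and contains the reduction to one input. General measures are the subject of Section \ref{s:general}, and output feedback is treated in Section \ref{s:output}. Appendix \ref{a:laplace} collects facts on Laplace transforms. In Appendix \ref{a:trans} we prove the transversality estimate behind Theorem \ref{t:heymann}.

\subsection{Notation}
For $s\in\C$ put
$$
\br s:=2+|s|\qquad\text{and}\qquad w(s):=\br s\,e^{\max\{0,-\Re s\}}.
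$$
Both weights are at least $2$, so constant factors can be absorbed into their powers. Note that $w(z)\le5w(s)$ if $|z-s|\le1$.

Let $\cR$ be the ring of entire functions $f$ with $|f|\le w^N$ for some $N$. By the Paley--Wiener--Schwartz theorem, these are the Laplace transforms of the distributions with compact support in $[0,\infty)$. We call $f$ \emph{real} if $f(\bar s)=\overline{f(s)}$. Let $\cM\subset\cR$ consist of the transforms of real measures, and $\cV\subset\cM$ of the transforms of real functions of bounded variation. Then $\cV$ is an ideal of $\cM$, and $s\cV\subset\cM$. We put
$$
\cM_{-1}:=\cV,\qquad \cM_k:=\cM+s\cM+\dots+s^k\cM\quad(k\ge0).
$$
A \emph{system} is a pair $(A,B)\in\cM^{n\times n}\times\cM^{n\times m}$, and a \emph{feedback} is a pair $(K,L)\in\cM^{m\times n}\times\cV^{m\times m}$.

The order of vanishing of $f$ at $\la$ is $\ord_\la f$. Vectors carry the Euclidean norm and matrices the operator norm. The singular values of a matrix are $\sigma_1\ge\sigma_2\ge\cdots$.

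\section{Spectrum assignment with finitely many delays}\label{s:finite}
Given a system $(A,B)$, we put
$$
P:=[\,sI-A,\,-B\,]\qquad\text{and}\qquad\Delta:=\det(sI-A).
$$
Let $p$ be the vector of all $n\times n$ minors of $P$, and let $\cI(A,B)$ be the ideal they generate in $\cR$. By $d(\la)$ we denote the smallest order of vanishing of these minors at $\la$. So $d(\la)>0$ exactly when \eqref{e:hautus} fails at $\la$. Laplace expansion of \eqref{e:chi} along the first $n$ rows gives
\begin{equation}\label{e:necessary}
\chi\in\cI(A,B)\qquad\text{for every feedback.}
\end{equation}

\begin{defn}
A function is \emph{retarded of degree $n$} if it lies in $s^n+\cM_{n-1}$. By $\cQ$ we denote the ring of all $f\in\cR$ which are finite sums $\sum_j r_j(s)e^{-h_js}$ with rational functions $r_j$ and numbers $h_j\ge0$. A system has \emph{finitely many delays} if the entries of $A$ and $B$ lie in $\cQ$.
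\end{defn}

The main example is
$$
\dot x(t)=\sum_{j=0}^k\big(A_jx(t-h_j)+B_ju(t-h_j)\big)
$$
with arbitrary real $h_j\ge0$. Distributed delays whose kernels are piecewise exponential polynomials are covered as well.

\begin{thm}\label{t:main}
Let $(A,B)$ be a system with finitely many delays. An entire function $\vphi$ is assignable if and only if the following two conditions hold.
\begin{enumerate}
\item[{\rm (i)}] $\vphi$ is retarded of degree $n$.
\item[{\rm (ii)}] $\ord_\la\vphi\ge d(\la)$ for all $\la\in\C$.
\end{enumerate}
\end{thm}

Some comments will be useful in the proof.

\begin{rem}\label{r:basic}
(a) The function $\Delta$ is retarded of degree $n$, and so is every closed-loop function $\chi$. Indeed, $\chi\in s^n\det(I-L)+\cM_{n-1}$ and $\det(I-L)\in1+\cV$. Together with \eqref{e:necessary} this shows that (i) and (ii) are necessary for every system.

\smallskip
(b) If $\vphi$ is retarded of degree $n$, then $\vphi(s)=s^n(1+O(1/|s|))$ as $s\to\infty$ in any right half-plane. Hence each right half-plane contains only finitely many zeros of $\vphi$, and $|\vphi|\ge1$ in some right half-plane.

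\smallskip
(c) A retarded function with finitely many zeros is a polynomial times $e^{\alpha s}$ by Hadamard's theorem, and (b) forces $\alpha=0$. Thus the closed loop has finite spectrum exactly when $\chi$ is a real monic polynomial of degree $n$.

\smallskip
(d) In the feedback that we construct, $\mathsf K$ is the sum of a point mass at $0$ and a function of bounded variation. No point delays are needed in the controller.
\end{rem}

The next two results hold for arbitrary measures. The first settles the case of one input in terms of the ideal $\cI(A,B)$. Division by $sI-A$ is the usual way of making a controller proper in the commensurate theory, and it works here too.

\begin{prop}\label{p:single}
Let $(A,B)$ be a system with $m=1$. Every $\vphi\in\cI(A,B)$ which is retarded of degree $n$ is assignable.
\end{prop}
\begin{proof}
Put $H:=\adj(sI-A)B$. Its entries lie in $\cM_{n-1}$. By Cramer's rule, the minors of $P$ are $\Delta$ and, up to sign, the entries of $H$. Moreover $\chi=(1-L)\Delta-KH$.

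By assumption there are $X\in\cR^{1\times n}$ and $y\in\cR$ with
$$
\Delta-\vphi=XH+y\Delta .
$$
Replacing each entry $f$ of $X$ and $y$ by $\frac12\big(f(s)+\overline{f(\bar s)}\big)$, we may assume that $X$ and $y$ are real. By Lemma \ref{l:filtration}(ii), $X$ is a finite sum $\sum_j s^jX_j$ with $X_j\in\cM^{1\times n}$. Since $s^jI-A^j$ is a left multiple of $sI-A$, the row $X$ differs from $X':=\sum_jX_jA^j\in\cM^{1\times n}$ by a left multiple of $sI-A$. By Lemma \ref{l:filtration}(i), $X'=X'(0)+sV$ with $V\in\cV^{1\times n}$. Put $K:=X'(0)+VA$. Then
$$
X=K+Y(sI-A)
$$
for some real $Y\in\cR^{1\times n}$. Let $L:=y+YB$. From $(sI-A)H=\Delta B$ we get
$$
\Delta-\vphi=KH+L\Delta .
$$
In particular $L\Delta\in\cM_{n-1}$, so $L\in\cV$ by Lemma \ref{l:filtration}(iii). Hence $(K,L)$ is a feedback, and $\chi=\vphi$.
\end{proof}

For $F\in\R^{m\times n}$ and $b\in\R^m\setminus\{0\}$, the substitution $u=Fx+bv$ leads to the single-input system $(A+BF,Bb)$. We denote its vector of minors by $p_{F,b}$. Every function assignable for this system is assignable for $(A,B)$. To see this, let $(K',L')$ be a feedback for the single-input system, choose a real row $e$ with $eb=1$, and put
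\begin{equation}\label{e:lift}
K:=F+b(K'-L'eF),\qquad L:=bL'e .
\end{equation}
In \eqref{e:chi}, add the second block column, multiplied by $F$, to the first. With $S:=sI-A-BF$ we obtain, wherever $S$ is invertible,
\begin{align*}
\chi=\det\begin{pmatrix}S&-B\\-bK'&I-bL'e\end{pmatrix}
&=\det S\cdot\det\big(I-b(L'e+K'S^{-1}B)\big)\\
&=\det S\cdot\big(1-L'-K'S^{-1}Bb\big).
\end{align*}
This is the characteristic function of the single-input closed loop.

The following theorem says that a generic substitution of this kind loses nothing.

\begin{thm}\label{t:heymann}
Let $(A,B)$ be any system, and let $g$ be an entire function with $\ord_\la g=d(\la)$ for all $\la$. For Lebesgue almost every $(F,b)\in\R^{m\times n}\times\R^m$ the following statements hold.
\begin{enumerate}
\item[{\rm (i)}] The vector function $p_{F,b}/g$ is entire and has no zeros.
\item[{\rm (ii)}] If $w^{-N}\le\|p/g\|\le w^N$ for some $N$, then $w^{-N'}\le\|p_{F,b}/g\|\le w^{N'}$ for some $N'$.
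\end{enumerate}
\end{thm}
\begin{proof}
Let $q:=n+m$. We identify $p(s)$ with the exterior product of the rows of $P(s)$, an element of $\bigwedge^n\C^q$. The function $\pi_0:=p/g$ is entire and has no zeros. Its values are decomposable, because this is so where $g\ne0$ and the decomposable elements form a closed set.

If $\pi\in\bigwedge^j\C^q$ is non-zero and decomposable, then $\|\pi\wedge c\|$ is $\|\pi\|$ times the distance from $c$ to the $j$-dimensional subspace determined by $\pi$. For $j\le q-2$ the linear map $c\mapsto\pi\wedge c$ therefore has $\sigma_1=\sigma_2=\|\pi\|$.

We choose $c_1,\dots,c_{m-1}\in\R^q$ one after the other and put $\pi_i:=\pi_{i-1}\wedge c_i$. The degree of $\pi_{i-1}$ is $n+i-1\le q-2$. If $\pi_{i-1}$ has no zeros, Theorem \ref{t:trans} thus applies to the entire matrix function $\Phi(s)c:=\pi_{i-1}(s)\wedge c$. It shows that $\pi_i$ has no zeros for almost every $c_i$. If $\|\pi_{i-1}\|$ lies between two powers of $w$, then so does $\|\pi_i\|$ for almost every $c_i$. These properties define Borel sets of parameters, so Fubini's theorem applies. Hence, for almost every real matrix $\Gamma$ with rows $c_1,\dots,c_{m-1}$, the function $\pi_{m-1}$ has no zeros and, under the hypothesis of (ii), its norm lies between two powers of $w$. (For $m=1$ the matrix $\Gamma$ is empty.)

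For $\Gamma$ of full rank these properties depend only on $\ker\Gamma$, a point of the Grassmannian of $(n+1)$-dimensional subspaces of $\R^q$. Call such a subspace good if they hold. Put
$$
J:=\begin{pmatrix}I&0\\F&b\end{pmatrix},\qquad\text{so that}\qquad PJ=[\,sI-A-BF,\,-Bb\,].
$$
The map $\Gamma\mapsto\ker\Gamma$ is a submersion onto the Grassmannian, so almost every subspace is good. The map $(F,b)\mapsto\ran J$ is a submersion for $b\ne0$, so $\ran J$ is good for almost every $(F,b)$.

Fix such a pair. Choose $\Gamma$ with $\ker\Gamma=\ran J$, and a real right inverse $J'$ of $\Gamma$. The constant matrix $[J,J']$ is invertible, and
$$
\begin{pmatrix}P\\\Gamma\end{pmatrix}[J,J']=\begin{pmatrix}PJ&PJ'\\0&I\end{pmatrix}.
$$
The maximal minors of the first factor on the left form the vector $g\pi_{m-1}$. Those of the right-hand side are the entries of $p_{F,b}$ and $m-1$ zeros. By the Cauchy--Binet formula the two vectors are related by a constant invertible matrix. Hence $p_{F,b}/g$ is entire, and its norm is bounded above and below by positive multiples of $\|\pi_{m-1}\|$.
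\end{proof}

It remains to identify $\cI(A,B)$ when there are finitely many delays. One might expect small divisors at this point. They do not occur, because the spectrum moves off to the left, where an exponential sum is dominated by a single term.

\begin{lem}\label{l:gap}
Let $\Delta\in\cQ$ be retarded, with zero set $Z$, and let $g\in\cQ$. There is $N$ such that the following hold for all $\la\in Z$.
\begin{enumerate}
\item[{\rm (i)}] $w(\la)\le\br\la^N$.
\item[{\rm (ii)}] Either $g(\la)=0$ or $|g(\la)|\ge\br\la^{-N}$.
\end{enumerate}
\end{lem}
\begin{proof}
Finitely many points of $Z$ can be dealt with by increasing $N$. So we assume that $Z$ is infinite. By Remark \ref{r:basic}(b), we need only consider points $\la$ with $-\Re\la$ large.

Multiplying $\Delta$ by a non-zero polynomial, we obtain $D=\sum_{j=0}^lq_j(s)e^{-h_js}$ with non-zero polynomials $q_j$ and $0\le h_0<\dots<h_l$. Here $l\ge1$, as $Z$ is infinite. The equation $D(\la)=0$ yields
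$$
|q_l(\la)|\,e^{-(h_l-h_{l-1})\Re\la}\le\sum_{j<l}|q_j(\la)|,
$$
and (i) follows.

Let $\cX$ be the integral domain of finite sums $\sum_j c_je^{-\tau_js}$ with $c_j\in\C$ and $\tau_j\ge0$, and let $\mathbb K$ be its field of fractions. Multiplying $g$ by a non-zero polynomial, we obtain a function $G$ which, like $D$, is a polynomial in $s$ with coefficients in $\cX$. Regard $s$ as an indeterminate over $\mathbb K$. The quotient $\mathbb K[s]/(D)$ has finite dimension, so the powers of $G$ are linearly dependent in it. After clearing denominators we get
$$
a_kG^k+a_{k+1}G^{k+1}+\dots+a_{k'}G^{k'}=DE
$$
with $a_j\in\cX$, $a_k\ne0$, and $E\in\cX[s]$. This is also an identity between entire functions.

Let $\la\in Z$ with $g(\la)\ne0$ and $-\Re\la$ large. Then $G(\la)\neq0$, and division by $G(\la)^k$ gives
$$
a_k(\la)=-G(\la)\sum_{j>k}a_j(\la)G(\la)^{j-k-1}.
$$
By (i), the modulus of the right-hand side is at most $|g(\la)|$ times a fixed power of $\br\la$. The left-hand side is bounded away from zero, since far to the left the term of $a_k$ with the largest $\tau_j$ dominates. This proves (ii).
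\end{proof}

We use this to show that membership in the ideal is a local matter. The proof is by a Lagrange series, as is customary for interpolation with growth conditions (cf.\ \cite{bt}). For the minors of $P$, the case $f=1$ is closely related to the null controllability results in \cite{op}, and we claim no novelty for that case.

\begin{prop}\label{p:ideal}
Let $g_0=\Delta\in\cQ$ be retarded, let $g_1,\dots,g_k\in\cQ$, and let $f\in\cR$. If $\ord_\la f\ge\min_j\ord_\la g_j$ for all $\la\in\C$, then $f\in g_0\cR+\dots+g_k\cR$.
\end{prop}
\begin{proof}
We may assume that no $g_j$ is identically zero. Let $Z$ be the zero set of $\Delta$. Call a meromorphic function \emph{tame} if the orders of its poles in $Z$ are bounded and, for each fixed $i$, its $i$-th Laurent coefficient at $\la\in Z$ is bounded by a power of $\br\la$. Products of tame functions are tame. Elements of $\cR$ are tame by Cauchy's estimates and Lemma \ref{l:gap}(i).

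If $0\ne g\in\cQ$, then $1/g$ is tame. Indeed, a non-zero polynomial multiple of $g$ solves a linear differential equation with constant coefficients, so the orders of the zeros of $g$ are bounded. The derivatives of $g$ lie in $\cQ$. Applying Lemma \ref{l:gap}(ii) to finitely many of them, we see that the first non-zero Taylor coefficient of $g$ at $\la\in Z$ has modulus at least a fixed power of $\br\la^{-1}$. The Laurent coefficients of $1/g$ are polynomials in its reciprocal and in the other Taylor coefficients.

Split $Z$ into disjoint sets $Z_0,\dots,Z_k$ such that $f/g_j$ is holomorphic at the points of $Z_j$. The functions $h_j:=f/(g_j\Delta)$ are tame. At $\la\in Z_j$ the pole of $h_j$ has order at most $\nu_\la:=\ord_\la\Delta$, and the numbers $\nu_\la$ are bounded. So there is an integer $N$ such that all coefficients of these principal parts are bounded by $\br\la^N$.

Choose $a\in\R$ at distance at least $1$ from $Z$. For $\la\in Z_j$ let
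$$
T_\la(s)=\sum_{i=1}^{\nu_\la}\frac{t_{\la,i}}{(s-\la)^i}
$$
be the principal part of $(s-a)^{-N-2}h_j$ at $\la$. Then $t_{\la,i}=O(\br\la^{-2})$. Since $\Delta$ has exponential type, $\sum_{\la\in Z}\br\la^{-2}<\infty$. Furthermore,
$$
\left|\frac{\Delta(s)}{(s-\la)^i}\right|\le\max_{|z-s|\le2}|\Delta(z)|,\qquad s\in\C,\quad 1\le i\le\nu_\la.
$$
This is clear for $|s-\la|\ge1$, and otherwise it follows from the maximum principle on the disk of radius $1$ about $\la$. Consequently the series
$$
u_j(s):=(s-a)^{N+2}\sum_{\la\in Z_j}\Delta(s)T_\la(s)
$$
converges locally uniformly and defines an element of $\cR$.

At a point of $Z_j$ the functions $h_j-u_j/\Delta$ and $u_i/\Delta$, $i\ne j$, are holomorphic. Hence so is
$$
\frac{f-\sum_iu_ig_i}{\Delta}=g_j\Big(h_j-\frac{u_j}\Delta\Big)-\sum_{i\ne j}g_i\frac{u_i}\Delta .
$$
The left-hand side is therefore entire, and it lies in $\cR$ by Lemma \ref{l:division}.
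\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Necessity was shown in Remark \ref{r:basic}(a). Assume (i) and (ii). By the Weierstrass theorem there is an entire function $g$ with $\ord_\la g=d(\la)$ for all $\la$. By Theorem \ref{t:heymann}(i) we can choose $F$ and $b\ne0$ such that the single-input system $(A+BF,Bb)$ has the same function $d$ as $(A,B)$.

Since $F$ and $b$ are constant, this system again has finitely many delays. Its minors lie in $\cQ$, and one of them, $\det(sI-A-BF)$, is retarded. By (ii) and Proposition \ref{p:ideal} we have $\vphi\in\cI(A+BF,Bb)$. By (i) and Proposition \ref{p:single}, $\vphi$ is assignable for the single-input system. The feedback \eqref{e:lift} then assigns $\vphi$ to $(A,B)$.
\end{proof}

The answer to the problem of Manitius and Olbrot follows.

\begin{cor}\label{c:fsa}
Let $(A,B)$ be a system with finitely many delays.
\begin{enumerate}
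\item[{\rm (i)}] Every real monic polynomial of degree $n$ is assignable if and only if the system is spectrally controllable. In this case every retarded function of degree $n$ is assignable.
\item[{\rm (ii)}] Some feedback makes the spectrum finite if and only if $\sum_{\la\in\C}d(\la)\le n$.
\end{enumerate}
\end{cor}
\begin{proof}
Spectral controllability means $d=0$, and two coprime assignable polynomials force $d=0$. This gives (i). In (ii), necessity follows from Remark \ref{r:basic}(c). Conversely, $d(\bar\la)=d(\la)$, so $\prod_\la(s-\la)^{d(\la)}$ is a real polynomial. Any real monic multiple of it of degree $n$ is assignable.
\end{proof}

In the commensurate theory the controller has entries in $\cQ$. For incommensurate delays it is necessary to leave this ring, as we did with the infinite series above. The reason is the algebraic independence of incommensurate exponentials, which also underlies the failure of the B\'ezout property (cf.\ \cite{gvz}).

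\begin{ex}\label{ex:algebra}
Consider
$$
\dot x(t)=x(t-1)+u(t)+u(t-\sqrt2).
$$
The zeros of $B=1+e^{-\sqrt2s}$ are imaginary and have modulus at least $\pi/\sqrt2>1$. None of them is a zero of $s-e^{-s}$. By Corollary \ref{c:fsa}, every $\vphi=s+\alpha$ with $\alpha\in\R$ is assignable.

Suppose that
$$
(1-L)(s-e^{-s})-K(1+e^{-\sqrt2s})=\vphi
$$
with $K,L\in\cQ$. Choose $s_0\ne0$ with $\vphi(s_0)\ne0$ at which the rational coefficients of $K$ and $L$ are finite. There is a group homomorphism $\gamma:\R\to\C\setminus\{0\}$ with $\gamma(1)=s_0$ and $\gamma(\sqrt2)=-1$. The functions $e^{-hs}$ are linearly independent over the rational functions. Hence
$$
\sum_j r_j(s)e^{-h_js}\longmapsto\sum_j r_j(s_0)\gamma(h_j)
$$
is a well-defined ring homomorphism on the sums whose coefficients are finite at $s_0$. It turns our equation into $0=\vphi(s_0)$, a contradiction.
\end{ex}

\section{Spectrum assignment with general delays}\label{s:general}
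Now let $\mathsf A$ and $\mathsf B$ be arbitrary compactly supported real measures. By the Cauchy--Binet formula,
$$
\|p(s)\|^2=\det\big((sI-A(s))(sI-A(s))^*+B(s)B(s)^*\big).
$$
This quantity measures how far \eqref{e:hautus} is from failing, and it decides which finite spectra can be obtained.

\begin{thm}\label{t:general}
Let $(A,B)$ be any system, and let $\vphi$ be a real monic polynomial of degree $n$. Then $\vphi$ is assignable if and only if there is $N$ such that
\begin{equation}\label{e:criterion}
|\vphi(s)|\le w(s)^N\,\|p(s)\|\qquad\text{for all }s\in\C.
\end{equation}
\end{thm}
\begin{proof}
Necessity follows from \eqref{e:necessary}. Conversely, \eqref{e:criterion} implies $\ord_\la\vphi\ge d(\la)$ for all $\la$. Thus $g:=\prod_\la(s-\la)^{d(\la)}$ is a polynomial dividing $\vphi$. Outside a compact set we have $|g|\ge1$ and $|\vphi/g|\ge1$, and hence
$$
w^{-N}\le\|p/g\|\le\|p\|.
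$$
On that compact set $p/g$ is continuous and has no zeros. So $\|p/g\|$ lies between two powers of $w$ on all of $\C$.

By Theorem \ref{t:heymann}(ii) there are $F$ and $b\ne0$ such that the same holds for $p_{F,b}/g$. The entries of this vector then belong to $\cR$, and they generate $\cR$ by Theorem \ref{t:corona}. Therefore $g$, and with it $\vphi$, lies in $\cI(A+BF,Bb)$. Proposition \ref{p:single} and \eqref{e:lift} finish the proof.
\end{proof}

\begin{cor}\label{c:general}
For any system $(A,B)$ the following are equivalent.
\begin{enumerate}
\item[{\rm (i)}] Every real monic polynomial of degree $n$ is assignable.
\item[{\rm (ii)}] Every retarded function of degree $n$ is assignable.
\item[{\rm (iii)}] $\|p\|\ge w^{-N}$ for some $N$.
\item[{\rm (iv)}] $\cI(A+BF,Bb)=\cR$ for almost every $(F,b)$.
\end{enumerate}
\end{cor}
\begin{proof}
If (i) holds, then $\cI(A,B)$ contains two coprime polynomials and hence $1$. This gives (iii). Theorem \ref{t:heymann} with $g=1$ and Theorem \ref{t:corona} show that (iii) implies (iv). Proposition \ref{p:single} and \eqref{e:lift} lead from (iv) to (ii), which contains (i).
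\end{proof}

We call a system with property (iii) \emph{uniformly spectrally controllable}. For finitely many delays this is the same as spectral controllability, by Corollaries \ref{c:fsa} and \ref{c:general}. In general it is stronger. It is known that elements of $\cR$ without common zeros need not generate $\cR$ (see \cite{ms}), and this already happens for scalar systems.

\begin{ex}
Let $n=m=1$ and $A=e^{-s}$. The function $s-e^{-s}$ has infinitely many zeros $\la$ by Remark \ref{r:basic}(c), and they satisfy $e^{-\Re\la}=|\la|$. Let $B$ be the transform of a non-zero real test function supported in some interval $(0,T)$. After a dilation of the test function, with only countably many factors excluded, $B$ vanishes at none of these zeros. The system is then spectrally controllable. But integration by parts gives $\|p(\la)\|=|B(\la)|=O(|\la|^{T-k})$ for every $k$, while $w(\la)\le\br\la^2$. So \eqref{e:criterion} fails for every monic $\vphi$, and no feedback makes the spectrum finite.
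\end{ex}

\section{Spectrum assignment by output feedback}\label{s:output}
Suppose that only an output $y=\mathsf C*x$ is measured, where $\mathsf C$ has transform $C\in\cM^{l\times n}$. An \emph{output feedback} is a law \eqref{e:feedback} with $y$ in place of $x$. In other words, it is a feedback of the form $(K'C,L')$ with $K'\in\cM^{m\times l}$.

\begin{thm}\label{t:output}
The following statements are equivalent.
\begin{enumerate}
\item[{\rm (i)}] Every real monic polynomial of degree $n$ is assignable by output feedback.
\item[{\rm (ii)}] Every retarded function of degree $n$ is assignable by output feedback.
\item[{\rm (iii)}] The systems $(A,B)$ and $(A^\top,C^\top)$ are uniformly spectrally controllable.
\end{enumerate}
If the entries of $A$, $B$, and $C$ lie in $\cQ$, the word ``uniformly'' may be omitted.
\end{thm}
\begin{proof}
Clearly (ii) implies (i). For an output feedback, Laplace expansion of \eqref{e:chi} along the first $n$ columns and the Cauchy--Binet formula give $\chi\in\cI(A^\top,C^\top)$. So (i) implies that both $\cI(A,B)$ and $\cI(A^\top,C^\top)$ contain $1$, and (iii) follows.

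Assume (iii). By Theorem \ref{t:corona}, the maximal minors of $\binom{sI-A}{C}$ generate $\cR$. By Cramer's rule this matrix has a left inverse over $\cR$:
$$
U_0(sI-A)+V_0C=I.
$$
As before we may take $U_0$ and $V_0$ real, so that their entries lie in $\cM_{k-1}$ for some $k\ge1$.

We first improve this to a left inverse over $\cV$. By Lemma \ref{l:filtration}(i), the functions $\epsilon:=(1-e^{-s})/s$ and $\vartheta:=(1-\epsilon)/s$ lie in $\cV$. Since $\cV\cM_j\subset\cM_{j-1}$ for $j\ge0$, we have
$$
\eta:=1-\Delta\vartheta^n=1-(1-\epsilon)^n-(\Delta-s^n)\vartheta^n\in\cV .
$$
For the same reason the matrices
$$
U:=\vartheta^n(1+\eta+\dots+\eta^{k-1})\adj(sI-A)+\eta^kU_0,\qquad V:=\eta^kV_0
$$
have entries in $\cV$. They satisfy $U(sI-A)+VC=(1-\eta^k)I+\eta^kI=I$.

Now let $\vphi$ be retarded of degree $n$. By Corollary \ref{c:general} it is assigned by some feedback $(K,L)$. Add $KU$ times the first block row in \eqref{e:chi} to the second. The determinant does not change, and the second block row becomes $[\,-KVC,\ I-L-KUB\,]$. Hence the output feedback with $K':=KV$ and $L':=L+KUB$ assigns $\vphi$.

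The last assertion follows from Corollaries \ref{c:fsa} and \ref{c:general}.
\end{proof}

\appendix
\section{Laplace transforms of compactly supported distributions}\label{a:laplace}
The first result is a case of H\"ormander's theorem on generators \cite{ho}. In this form it is stated in \cite[Theorem 1.1]{ms}, for the cone $[0,\infty)$.

\begin{thm}\label{t:corona}
Functions $f_1,\dots,f_k\in\cR$ generate $\cR$ as an ideal if and only if $|f_1|+\dots+|f_k|\ge w^{-N}$ for some $N$.
\end{thm}

The next two lemmas are standard. We include the short proofs.

\begin{lem}\label{l:division}
If $\Delta$ is retarded, $f\in\cR$, and $f/\Delta$ is entire, then $f/\Delta\in\cR$.
\end{lem}
\begin{proof}
An entire quotient of two entire functions of exponential type has exponential type \cite[Chapter I]{le}. Let $\tau$ be the type of $h:=f/\Delta$. By Remark \ref{r:basic}(b) there are $a\ge0$ and an integer $N$ such that $|h(s)|\le\br s^N$ for $\Re s\ge a$. The function $h(s)(s-a-1)^{-N}$ is holomorphic and of exponential type at most $\tau$ in $\Re s\le a$, and it is bounded on the boundary line. By the Phragm\'en--Lindel\"of theorem \cite[Theorem 6.2.4]{b} it is $O(e^{\tau(a-\Re s)})$ in this half-plane. Hence $h\in\cR$.
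\end{proof}

\begin{lem}\label{l:filtration}
Let $f\in\cR$ be real.
\begin{enumerate}
\item[{\rm (i)}] If $f\in\cM$, then $(f-f(0))/s\in\cV$.
\item[{\rm (ii)}] $f\in\cM_k$ for some $k$.
\item[{\rm (iii)}] If $\Delta$ is retarded of degree $n$ and $\Delta f\in\cM_{n-1}$, then $f\in\cV$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $f$ is the transform of $\mu$, then $(f-f(0))/s$ is the transform of the function $\theta\mapsto-\mu((\theta,\infty))$ on $[0,\infty)$.

(ii) Let $f$ be the transform of a distribution supported in $[0,T]$. For large $k$ this distribution equals $\phi^{(k)}$, where $\phi$ is real and continuous, vanishes on $(-\infty,0]$, and is a polynomial of degree less than $k$ on $(T,\infty)$. Let $\psi$ be a real test function equal to $1$ near $[0,T]$. Then $\phi^{(k)}$ is the sum of $(\psi\phi)^{(k)}$ and the test function $((1-\psi)\phi)^{(k)}$. Both are supported in $[0,\infty)$, so $f\in\cM_k$.

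(iii) If $h$ is entire and $sh\in\cM_j$ with $j\ge0$, then $h\in\cM_{j-1}$. Indeed, if $sh=\sum_{i\le j}s^i\mu_i$ with $\mu_i\in\cM$, then $\mu_0(0)=0$, and $\mu_0/s\in\cV$ by (i). Now let $f\in\cM_k$ with $k\ge0$. Then
$$
s^nf=\Delta f-(\Delta-s^n)f\in\cM_{n+k-1},
$$
and $n$ applications of this observation give $f\in\cM_{k-1}$. By (ii) and descent, $f\in\cM_{-1}=\cV$.
\end{proof}

\section{Transversality with real parameters}\label{a:trans}
Let $\Phi$ be an entire matrix function of rank at least two. For fixed $s$, the equation $\Phi(s)c=0$ may impose only two conditions on a real vector $c$, while $s$ runs through a set of real dimension two. A dimension count alone therefore does not show that a generic real $c$ avoids all these equations. Holomorphy supplies what is missing: a complex line in $\C^2$ meets $\R^2$ in at most a real line. We make this quantitative by a covering argument in the spirit of the quantitative Sard theorem \cite{y}.

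\begin{lem}\label{l:local}
Let $M\ge1$ and $0<r\le1/2$. Let $\Phi$ be a matrix function with $q$ columns, holomorphic near the disk $|s-s_0|\le1$. Assume that $\|\Phi\|\le M$ on this disk and that $\sigma_2(\Phi(s_0))\ge1/M$. Then the compact set
$$
E:=\Big\{c\in\R^q:\ \|c\|\le1,\ \min_{|s-s_0|\le r}\|\Phi(s)c\|\le r^2\Big\}
$$
has Lebesgue measure at most $\kappa M^6r^3$, where $\kappa$ depends only on $q$.
\end{lem}
\begin{proof}
Put $\Phi_0:=\Phi(s_0)$ and $\Phi_1:=\Phi'(s_0)$. All Taylor coefficients of $\Phi$ at $s_0$ have norm at most $M$. So for each $c\in E$ there is $\zeta\in\C$ with $|\zeta|\le r$ and
\begin{equation}\label{e:taylor}
\|\Phi_0c+\zeta\Phi_1c\|\le3Mr^2,\qquad\text{whence}\qquad\|\Phi_0c\|\le3Mr .
\end{equation}

Let $G$ run through the submatrices formed by two columns of $\Phi_0$. The sum of the numbers $\det G^*G$ is the second elementary symmetric function of the eigenvalues of $\Phi_0^*\Phi_0$. It is therefore at least $\sigma_1(\Phi_0)^2\sigma_2(\Phi_0)^2$. There are fewer than $q^2$ terms, and $\sigma_1(G)\le\sigma_1(\Phi_0)$. Hence $\sigma_2(G)\ge1/(qM)$ for some $G$, say the one formed by the first two columns. Let $\Lambda$ be a left inverse of $G$ with $\|\Lambda\|\le qM$.

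Write $c=(c',c'')\in\R^2\times\R^{q-2}$ and fix $c''$. On this slice, $\Lambda\Phi_0c=c'-a$ with a fixed $a\in\C^2$. Suppose that the slice contains a point $c^0$ of $E$. By \eqref{e:taylor}, every point $c$ of $E$ in the slice satisfies
\begin{equation}\label{e:disk}
\|c-c^0\|=\|\Lambda\Phi_0(c-c^0)\|\le6qM^2r .
\end{equation}
With $v:=\Lambda\Phi_1c^0$, the estimates \eqref{e:taylor} and \eqref{e:disk} give
$$
\|c'-a+\zeta v\|\le qM\big(3Mr^2+rM\cdot6qM^2r\big)\le9q^2M^4r^2 .
$$
Choose a unit row $\ell\in\C^{1\times2}$ with $\ell v=0$. Then $|\ell c'-\ell a|\le9q^2M^4r^2$. One of the real rows $\Re\ell$ and $\Im\ell$ has norm at least $1/\sqrt2$. As $c'$ is real, it lies in a fixed strip of width at most $26q^2M^4r^2$.

Together with \eqref{e:disk}, this bounds the area of the slice of $E$ by $312q^3M^6r^3$. Integration over $\|c''\|\le1$ completes the proof.
\end{proof}

\begin{thm}\label{t:trans}
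Let $\Phi$ be an entire matrix function with $q$ columns such that $\rank\Phi(s)\ge2$ for all $s$. For almost every $c\in\R^q$ the following statements hold.
\begin{enumerate}
\item[{\rm (i)}] $\Phi(s)c\ne0$ for all $s\in\C$.
\item[{\rm (ii)}] If $\|\Phi\|\le w^N$ and $\sigma_2(\Phi)\ge w^{-N}$ for some $N$, then $\|\Phi c\|\ge w^{-N'}$ for some $N'$.
\end{enumerate}
\end{thm}
\begin{proof}
By homogeneity it suffices to consider $\|c\|\le1$. For $z\in\Z+i\Z$ let $S_z$ be the closed unit square centered at $z$. Let $M_z\ge1$ be the least number which bounds $1/\sigma_2(\Phi)$ on $S_z$ and bounds $\|\Phi\|$ within distance $1$ of $S_z$. For $0<\varepsilon<1$ put
$$
r_z:=\varepsilon M_z^{-6}\br z^{-3}.
$$
Cover $S_z$ by $O(r_z^{-2})$ disks of radius $r_z$ with centers in $S_z$. By Lemma \ref{l:local}, the vectors $c$ with $\min_{S_z}\|\Phi c\|\le r_z^2$ form a set of measure $O(M_z^6r_z)=O(\varepsilon\br z^{-3})$. The implied constants depend only on $q$. Since $\sum_z\br z^{-3}<\infty$, every $c$ outside a set of measure $O(\varepsilon)$ satisfies
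\begin{equation}\label{e:lower}
\|\Phi(s)c\|>\varepsilon^2M_z^{-12}\br z^{-6}\qquad\text{for all $z$ and all $s\in S_z$.}
\end{equation}
Thus almost every $c$ satisfies \eqref{e:lower} for some $\varepsilon>0$, which proves (i). Under the hypothesis of (ii), both $M_z$ and $\br z$ are bounded by a fixed power of $w(s)$ for $s\in S_z$. So \eqref{e:lower} gives (ii) as well.
\end{proof}

\end{document}
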